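\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega_\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\vt}{\vartheta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Global regularity and thin-shell limit of the Beris--Edwards model}
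\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76A15, 35Q35, 35B25, 35R01, 76D03}
\keywords{liquid crystal, Beris--Edwards, thin domain, global regularity, PDEs on manifolds, backflow}

\begin{abstract}
We study the three-dimensional Beris--Edwards system, with arbitrary alignment parameter, in a thin shell with stress-free faces around a closed surface of class $C^{2,1}$. Data of any prescribed size generate a unique global regular solution if the shell is thin enough, and every Leray--Hopf solution becomes regular after a time that vanishes with the thickness. As the thickness tends to zero, the solutions converge strongly to the unique solution of a system on the surface. In the corotational case this holds for all finite-energy data with bounded Q-tensor. The limit is \emph{not} the surface Beris--Edwards model of Bouck, Nochetto and Yushutin: a shear across the thickness survives and adds an explicit Q-dependent mobility to the kinematic equation. The two models have different solutions for an open and dense set of initial data.
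\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nematic shell is a thin curved layer of liquid crystal. Its molecules flow along the layer and can point in any direction of space, and the two motions drive each other. Since the thickness is small, one would like to analyze and simulate such a material on its midsurface. Hydrodynamic Q-tensor models for this purpose were proposed by Nestler and Voigt \cite{NeV}, by Bouck, Nochetto and Yushutin \cite{BNY}, and by Nitschke and Voigt \cite{NiV}. The \emph{surface Beris--Edwards model} of \cite{BNY} lets the molecules leave the tangent plane and has an energy law. Benavides, Nochetto and Shakipov \cite{BNS} recently proved that it has weak solutions.

That model is meant to describe a liquid crystal between two nearby parallel surfaces. It is obtained by applying Onsager's principle directly on the surface, and the validity of this procedure for thin films is stated in \cite{BNY} as an assumption. One is thus led to ask whether the three-dimensional Beris--Edwards equations \cite{BE} really reduce to it. A second question comes with the first. The three-dimensional system contains the Navier--Stokes equations, so it is not clear that its solutions in a shell are unique or regular.

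We answer both questions for shells with stress-free faces. Thinness does yield global regularity for large data, and the solutions do converge to those of a well-posed surface system. However, that system has a term of order one which the surface Beris--Edwards model lacks.

\subsection{Governing equations}
Let $\G\subset\mathbb R^3$ be a closed connected surface of class $C^{2,1}$ with unit normal $\nu$. We use the notation of \cite{BNS}: $P=I-\nu\otimes\nu$, $\nabla_Mv=(\nabla v)P$, $\nabla_\G v=P\nabla_Mv$, $\Delta_M=\dv_M\nabla_M$, $B=\nabla_M\nu$, and
\[
D_\G v=\operatorname{sym}\nabla_\G v,\qquad W_*v=Bv\otimes\nu-\nu\otimes Bv .
\]
Here $(\nabla v)_{ij}=\partial_jv_i$. Fix $\e_\G\in(0,1]$ so small that normal coordinates are regular on the closure of the shell
\[
\Om=\{y+r\nu(y):y\in\G,\ |r|<\e\},\qquad 0<\e\le\e_\G .
\]
Functions on $\G$, including $\nu$ and $P$, are extended to $\Om$ as constants along normals without change of notation.

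The constants $\rho,\mu,L,M,c>0$ and $a,b,\xi\in\mathbb R$ are fixed throughout; $\xi$ is the \emph{alignment parameter}. Let $\cP$ be the projection onto symmetric traceless matrices. For a field $Q$ of such matrices put $\hat Q=Q+I/3$ and
\begin{gather*}
F[Q]=\tfrac a2|Q|^2-\tfrac b3Q:Q^2+\tfrac c4|Q|^4,\qquad H=L\Delta Q-\cP F'[Q],\qquad \Sigma=QH-HQ,\\
\sigma=\Sigma-\xi(\hat QH+H\hat Q)+2\xi(Q:H)\hat Q .
\end{gather*}
For a traceless matrix $G$ with symmetric part $D$ and skew part $W$, let
\[
S(G,Q)=(\xi D+W)\hat Q+\hat Q(\xi D-W)-2\xi(Q:G)\hat Q .
\]
This matrix is symmetric and traceless, and
\begin{equation}\label{eq:dual}
\sigma:G=-H:S(G,Q).
\end{equation}
With $Du=\operatorname{sym}\nabla u$, the Beris--Edwards system in the shell reads
\begin{equation}\label{eq:shell}
\begin{aligned}
\partial_tQ+(\nabla Q)u&=MH+S(\nabla u,Q)&&\text{in }\Om,\\
\rho\big(\partial_tu+(\nabla u)u+\nabla\pi\big)&=\dv(2\mu Du+\sigma)-H:\nabla Q,\qquad \dv u=0&&\text{in }\Om,\\
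u\cdot\nu=0,\qquad \partial_\nu Q&=0,\qquad P(2\mu Du+\sigma)\nu=0&&\text{on }\partial\Om .
\end{aligned}
\end{equation}
The faces are impermeable and exert neither anchoring nor tangential force. These are the natural boundary conditions for the energy law.

We shall identify the limit of \eqref{eq:shell} as the following system on $\G$, in which $H$ is computed with $\Delta_M$:
\begin{equation}\label{eq:surf}
\begin{aligned}
\partial_tQ+(\nabla_MQ)u&=MH+S(\nabla_\G u+W_*u+\gamma\otimes\nu,Q),\\
\rho\big(\partial_tu+(\nabla_\G u)u+\nabla_\G\pi\big)&=P\dv_\G(2\mu D_\G u+P\sigma P)-H:\nabla_MQ-2B\Sigma\nu,\\
u\cdot\nu=0,\qquad\dv_\G u&=0,\qquad \mu\gamma=-P\sigma\nu .
\end{aligned}
\end{equation}
We call the tangential field $\gamma$ the \emph{transverse shear}. In the \emph{corotational} case $\xi=0$ we have $\sigma=\Sigma$. Eliminating $\gamma$ then turns the first equation into
\begin{equation}\label{eq:corot}
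\partial_tQ+(\nabla_MQ)u=MH+S(\nabla_\G u+W_*u,Q)+\frac1{2\mu}\big(Q\Sigma_*-\Sigma_*Q\big),
\end{equation}
where $\Sigma_*=\Sigma-P\Sigma P=\Sigma\nu\otimes\nu-\nu\otimes\Sigma\nu$. The surface Beris--Edwards model of \cite{BNY,BNS} is this system with the last term of \eqref{eq:corot} deleted.

\begin{remark}[meaning of the new term]
The tangential traction vanishes on both faces, so in a thin shell it is small everywhere. Hence an elastic traction $P\sigma\nu$ of order one must be balanced by a viscous shear of order one. This shear changes the velocity only by $O(\e)$, but it rotates the molecules at a rate of order one. For instance, if $\xi=0$, $Q=s(n\otimes n-I/3)$ with $n$ a unit tangent vector, and $H$ is a multiple of $n\otimes\nu+\nu\otimes n$, then the last term of \eqref{eq:corot} equals $\frac{s^2}{2\mu}H$. The mobility for tilting out of the tangent plane is therefore $M+s^2/(2\mu)$ instead of $M$. The mechanism is the backflow known from the physics of flat nematic cells \cite{PBG}.
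\end{remark}

\subsection{Related results}
For the Beris--Edwards system in flat domains, weak solutions were constructed in \cite{PZ11,PZ12,ADL,GR}. Global regularity in two dimensions is proved in \cite{PZ12} for $\xi=0$, in \cite{PZ11} for small $\xi$, and in \cite{CRWX} for every $\xi$ on the torus. Weak--strong uniqueness in $\mathbb R^3$ is studied in \cite{YZ}.

Global regularity of the Navier--Stokes equations in thin domains goes back to Raugel and Sell \cite{RS}; see \cite{TZ} for spherical shells and \cite{IRS} for slip conditions. The closest precedent for our work is due to Miura \cite{Mi}, who proved global regularity in shells around a general closed surface and derived the surface Navier--Stokes equations. For a Newtonian fluid with stress-free faces the transverse shear vanishes in the limit.

For nematics, dimension reduction of the static energy on curved films is carried out in \cite{GMS}. Formal thin-film limits of the dynamics appear in \cite{NNPLV,NeV}, with $\nu$ constrained to be an eigenvector of $Q$. De Anna, Li, Paicu and Zarnescu \cite{DLPZ} treat the corotational system in a flat strip under a hydrostatic scaling, with $\e$-dependent coefficients and small data; their limit is of Prandtl type. We know of no earlier rigorous derivation of a surface model from three-dimensional nematic hydrodynamics, nor of a large-data regularity theorem for \eqref{eq:shell}.

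\subsection{Main results}
\emph{All integrals over $\Om$ are taken with respect to $dx/(2\e)$.} We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and $\|\cdot\|_m$, $\|\cdot\|_{0,p}$, $\|\cdot\|_\infty$ for the norms of $H^m$, $L^p$, $L^\infty$. The subscripts $S$, $t$, $\sigma$ on a space mean symmetric traceless, tangential and solenoidal. The thickness average of $\phi$ is
\[
\bar\phi(y)=\frac1{2\e}\int_{-\e}^\e\phi(y+r\nu(y))\,dr .
\]

It is convenient to regard the surface as the case $\e=0$.
\begin{itemize}
\item For $\e>0$ let $\cV_\e=\{v\in H^1(\Om)^3:\dv v=0,\ v\cdot\nu=0\text{ on }\partial\Om\}$, let $L^2_\sigma$ be its closure in $L^2$, and put $Gv=\nabla v$. Set
\[
\cE_\e=L^2_\sigma\times H^1_S,\qquad \cX_\e=\cV_\e\times\{Q\in H^2_S:\partial_\nu Q=0\text{ on }\partial\Om\}.
\]
\item For $\e=0$ let $\cV_0=H^1_{t,\sigma}(\G)\times L^2_t(\G)$. Its elements are velocities $v$ together with a shear $\zeta$, which we usually omit from the notation, and
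\[
Gv=\nabla_\G v+W_*v+\zeta\otimes\nu .
\]
The shear of $u$ is called $\gamma$. Set $\cE_0=L^2_{t,\sigma}\times H^1_S$ and $\cX_0=\cV_0\times H^2_S$. On Q-tensors, $\nabla$ and $\Delta$ mean $\nabla_M$ and $\Delta_M$.
\end{itemize}
In both cases we define $Dv=\operatorname{sym}Gv$, $Z_Q=L(\Delta Q-Q)$ and $\cT_Qv=(\nabla Q)v-S(Gv,Q)$. For $U=(u,Q)$ we put
\[
\|U\|_\cE^2=\rho\|u\|^2+L\|Q\|_1^2,\qquad \|U\|_\cX^2=\|u\|^2+\|Gu\|^2+\|Z_Q\|^2,
\]
\[
E[U]=\int\tfrac\rho2|u|^2+\tfrac L2|\nabla Q|^2+F[Q].
\]
Thus $\cE$ is the energy space, and $\|\cdot\|_\cX$ is equivalent to the norm of $H^1\times H^2$ (plus $\|\gamma\|$ if $\e=0$). Appendix \ref{app} shows that \eqref{eq:shell} and \eqref{eq:surf} have the same weak form.

\begin{definition}[weak solutions]\label{def}
Let $J$ be $[0,T]$ or $[0,\infty)$. A \emph{weak solution} is a function $U=(u,Q)\in C_w(J;\cE_\e)\cap L^2_{\rm loc}(J;\cX_\e)$ such that, in the sense of distributions in time,
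\begin{equation}\label{eq:weak}
\begin{gathered}
\rho\tfrac{d}{dt}(u,v)+\rho((Gu)u,v)+2\mu(Du,Dv)+(H,\cT_Qv)=0\qquad\forall v\in\cV_\e,\\
\partial_tQ+\cT_Qu=MH .
\end{gathered}
\end{equation}
If $\e=0$ we also require $Q$ to be bounded on bounded time intervals. If $\e>0$, we call $U$ a \emph{Leray--Hopf solution} when
\begin{equation}\label{eq:energy}
E[U(t)]+\int_s^t2\mu\|Du\|^2+M\|H\|^2\le E[U(s)]\qquad\text{for all }t\ge s
\end{equation}
holds for $s=0$ and for a.e.\ $s>0$. A solution is \emph{regular} on an interval if it is bounded there in $\cX_\e$.
\end{definition}

Leray--Hopf solutions are the kind produced by Galerkin schemes such as those of \cite{ADL,BNS}. We do not use those constructions: existence is proved below wherever it is asserted. Constants may depend on $\G$, on the material constants and on the quantities indicated, but not on $\e$ unless we say so.

\begin{thm}[global regularity in thin shells]\label{thm:reg}
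Let $\xi\in\mathbb R$ and $N\ge1$.
\begin{enumerate}
\item[(i)] There is $C=C(N)$ such that, for $0<\e\le1/C$, each $U_0\in\cX_\e$ with $\|U_0\|_\cX\le N$ is the initial value of exactly one Leray--Hopf solution on $[0,\infty)$. It satisfies
\[
\|U(t)\|_\cX\le C,\qquad\|\partial_tU(t)\|_\cE\le C(1+t^{-1}),\qquad t>0.
\]
\item[(ii)] For each $\tau>0$ there is $C=C(N,\tau)$ such that, for $0<\e\le1/C$, every Leray--Hopf solution with $\|U(0)\|_\cE\le N$ satisfies $\|U(t)\|_\cX+\|\partial_tU(t)\|_\cE\le C$ for $t\ge\tau$.
\item[(iii)] Let $\xi=0$. There is $C=C(N)$ such that, for $0<\e\le1/C$ and $\|U_0\|_\cE+\|Q_0\|_\infty\le N$, every Leray--Hopf solution with initial value $U_0$ satisfies
\begin{equation}\label{eq:smooth}
\|U(t)\|_\cX^2+\|\partial_tU(t)\|_\cE\le C(1+t^{-1}),\qquad t\ge C\e^2 .
\end{equation}
If in addition $\|U_0\|_\cX\le1/(C\e)$, then there is exactly one such solution, and it is regular on $[0,\infty)$.
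\end{enumerate}
\end{thm}

In unnormalized norms, the last condition admits data of order $\e^{-1/2}$ in $H^1\times H^2$. This is the power that appears for the Navier--Stokes equations in \cite{Mi}, although there the energy per unit thickness may also grow.

\begin{thm}[well-posedness of the limit system]\label{thm:surf}
Suppose that either $\xi\in\mathbb R$ and $U_0\in H^1_{t,\sigma}\times H^2_S$, or $\xi=0$, $U_0\in\cE_0$ and $Q_0\in L^\infty$. Then \eqref{eq:surf} has exactly one weak solution on $[0,\infty)$ with initial value $U_0$. It is continuous in $\cE_0$, satisfies $\|U(t)\|_\cX^2\le C(1+t^{-1})$, and obeys the energy law
\begin{equation}\label{eq:law}
\frac d{dt}E[U]=-2\mu\|D_\G u\|^2-M\|H\|^2-\frac1\mu\|P\sigma\nu\|^2 .
\end{equation}
In the first case it is regular on $[0,\infty)$.
\end{thm}

\begin{thm}[thin-shell limit]\label{thm:lim}
Let $U^\e=(u^\e,Q^\e)$ be Leray--Hopf solutions in $\Om$ on $[0,\infty)$ with initial values $U_0^\e$. Assume one of the following:
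\begin{enumerate}
\item[(a)] $\xi\in\mathbb R$ and $\sup_\e\|U_0^\e\|_\cX<\infty$;
\item[(b)] $\xi=0$ and $\sup_\e\big(\|U_0^\e\|_\cE+\|Q_0^\e\|_\infty\big)<\infty$.
\end{enumerate}
Suppose that $\bar U_0^\e$ converges weakly in $L^2(\G)$ to $U_0\in\cE_0$ as $\e\to0$, and let $(u,Q)$ be the solution of \eqref{eq:surf} with initial value $U_0$. Then, for $0<\tau<T<\infty$ and with norms taken in $\Om$,
\begin{gather}
\sup_{\tau\le t\le T}\big(\|u^\e-u\|+\|Q^\e-Q\|_1\big)\to0,\label{eq:c1}\\
\int_\tau^T\|\nabla u^\e-(\nabla_\G u+W_*u+\gamma\otimes\nu)\|^2+\|H^\e-H\|^2\to0.\label{eq:c2}
\end{gather}
If $\|u_0^\e-u_0\|+\|Q_0^\e-Q_0\|_1\to0$, one may take $\tau=0$. Every $U_0$ allowed in Theorem \ref{thm:surf} arises from such a family.
\end{thm}

\begin{corollary}[the surface Beris--Edwards model is not the limit]\label{cor}
Let $\xi=0$, $u_0\in H^1_{t,\sigma}$ and $Q_0\in H^2_S$, with
\begin{equation}\label{eq:gen}
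\big(Q_0\,\Delta_MQ_0-(\Delta_MQ_0)\,Q_0\big)\nu\not\equiv0 .
\end{equation}
Then the limit in Theorem \ref{thm:lim} is not a weak solution, in the sense of \cite{BNS}, of the surface Beris--Edwards model on any interval $[0,T]$. Condition \eqref{eq:gen} holds on an open and dense subset of $H^2_S$.
\end{corollary}

\begin{remark}[scope]
The limit does confirm the momentum equation of \cite{BNY}, including its curvature force $2B\Sigma\nu$, and the spin $W_*u$. The model of \cite{BNY} is exactly \eqref{eq:weak} with $\e=\xi=0$ and the constraint $\gamma=\zeta=0$. Our results concern the boundary conditions in \eqref{eq:shell}; we do not treat anchoring or wall friction, and we obtain no rate of convergence.
\end{remark}

The usual proof of regularity in thin domains tests the equation with the Stokes operator. That is awkward here, because the traction condition is nonlinear and contains second derivatives of $Q$. We differentiate in time instead, as in Ladyzhenskaya's treatment of planar flows \cite{La}, so that the traction condition only enters through the weak form. Section \ref{sec:pre} proves a one-sided Lipschitz estimate that is uniform in $\e\ge0$. Section \ref{sec:reg} derives Theorem \ref{thm:reg} from it. Section \ref{sec:lim} passes to the limit, using test fields that carry an arbitrary transverse shear, and proves the remaining statements.

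\section{Preliminaries on thin shells}\label{sec:pre}

\subsection{Uniform inequalities}
The map $(y,r)\mapsto y+r\nu(y)$ and its inverse are of class $C^{1,1}$. Its differential in $y$ is $I+rB$, and its Jacobian is $\det(I+rB)=1+O(\e)$. Inequalities like those in the next two lemmas are standard for thin domains \cite{IRS,Mi}. We prove the forms that we need.

\begin{lemma}[Korn and elliptic estimates]\label{lem:korn}
For $0\le\e\le\e_\G$ and $(v,Q)\in\cX_\e$,
\[
\|v\|_1+\|Gv\|\le C(\|Dv\|+\|v\|),\qquad\|Q\|_2\le C\|Z_Q\|.
\]
\end{lemma}
\begin{proof}
For $\e=0$ we have $\|Dv\|^2=\|D_\G v\|^2+\frac12\|\zeta\|^2$. The claims are then Korn's inequality on $\G$ \cite[(4.8)]{JOR} and the $H^2$ estimate for $\Delta_M$; see \cite[Section 2]{BNS}.

Let $\e>0$, and let $v\in H^1(\Om)^3$ be tangent to $\partial\Om$, whose outer normal is $n=\pm\nu$. By \cite[Theorem 3.1.1.1]{Gr} and the divergence theorem,
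\[
\int_{\Om}(\dv v)^2-\nabla v:\nabla v^T=\frac1{2\e}\int_{\partial\Om}(v\cdot(\nabla\nu)v)\,\nu\cdot n=\int_{\Om}\dv\big((v\cdot(\nabla\nu)v)\,\nu\big).
\]
The right side is bounded by $C\|v\|\|v\|_1$. For $v\in\cV_\e$ use $2|Dv|^2=|\nabla v|^2+\nabla v:\nabla v^T$. For the second claim take $v=\nabla Q_{ij}$ and use $L^{-2}\|Z_Q\|^2=\|\Delta Q\|^2+2\|\nabla Q\|^2+\|Q\|^2$.
\end{proof}

\begin{lemma}[interpolation above the scale of the thickness]\label{lem:int}
Let $0\le\e\le\e_\G$ and $\e\le\ell\le\ell'\le1$, with $\ell>0$. Then $\|\phi\|_{0,6}\le C\|\phi\|_1$ and
\begin{align}
\|\phi\|_{0,4}^2&\le C\big(\ell^{-1}\|\phi\|^2+\ell\|\phi\|_1^2\big),\label{eq:L4}\\
\|\phi\|_\infty&\le C\big(\ell^{-1}\|\phi\|+\ell\|\phi\|_2\big),\label{eq:Linf}\\
\|\phi\|_\infty&\le C\big(\|\phi\|/\ell'+(1+\log(\ell'/\ell))^{1/2}\|\phi\|_1+\ell\|\phi\|_2\big).\label{eq:log}
\end{align}
\end{lemma}
\begin{proof}
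Charts and a partition of unity on $\G$ reduce the claims to $\mathbb R^2\times(-\e,\e)$, or to $\mathbb R^2$. The second case follows from the first with $\e=\ell$.

Stretch the last variable so that the thickness becomes $2\ell$. This preserves normalized Lebesgue norms and does not increase norms of derivatives. Now dilate by $1/\ell$. On the slab $\mathbb R^2\times(-1,1)$ we have $H^1\subset L^4\cap L^6$ and $\|\psi\|_\infty\le C(\|\psi\|+\|\nabla^2\psi\|)$. Scaling back gives \eqref{eq:L4}, \eqref{eq:Linf} and, with $\ell=1$, the $L^6$ bound.

For \eqref{eq:log}, we have $\|\phi-\bar\phi\|\le C\e\|\phi\|_1$, so \eqref{eq:Linf} at scale $\e$ gives $\|\phi-\bar\phi\|_\infty\le C(\|\phi\|_1+\ell\|\phi\|_2)$. To bound $\bar\phi$, argue as in \cite{BG}: split its Fourier transform at the frequencies $1/\ell'$ and $1/\ell$, and apply the Cauchy--Schwarz inequality to each part.
\end{proof}

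\subsection{Operator form of the equations}
Put $f(Q)=\cP F'[Q]-LQ$, so that $H=Z_Q-f(Q)$. For $U=(u,Q)$ and $V=(v,\Psi)$ in $\cX_\e$ define
\begin{align*}
\langle\cN U,V\rangle&=\rho((Gu)u,v)+2\mu(Du,Dv)+M(Z_Q,Z_\Psi)+(Z_Q,\cT_Qv)-(Z_\Psi,\cT_Qu)+\langle\cL Q,V\rangle,\\
\langle\cL Q,V\rangle&=\big(f(Q),\,S(Gv,Q)-MZ_\Psi\big).
\end{align*}
We have $(f(Q),(\nabla Q)v)=0$, since the integrand is the derivative of $F[Q]-\frac L2|Q|^2$ along $v$. Moreover, $\langle U,V\rangle_\cE=\rho(u,v)-(Q,Z_\Psi)$, and $Z_\Psi$ ranges over all of $L^2_S$. Hence \eqref{eq:weak} is equivalent to
\[
U'+\cN U=0\quad\text{in }\cX_\e',
\]
where $U'$ is the functional $V\mapsto\frac d{dt}\langle U,V\rangle_\cE$. Choosing $V=(0,\Psi)$ shows that $\|Q'\|\le\|\cN U\|_{\cX'}$.

We also use a truncated operator. Given $\vt\ge1$, let $\beta$ be smooth and nondecreasing, with $\beta(s)=s$ on $[0,\vt]$, $\beta(s)\le s$, and $\beta$ constant for large $s$. Put $\theta(Q)=\beta(|Q|)Q/|Q|$. We obtain $\cN_\vt$ from $\cN$ by replacing $f(Q)$ with $f(\theta(Q))$ and $S(\cdot,Q)$ with $S(\cdot,\theta(Q))$. Thus $\cN_\vt U=\cN U$ if $\|Q\|_\infty\le\vt$. From now on we write
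\[
g(U)=1+\|U\|_\cX^2 .
\]

\begin{lemma}[size of the nonlinearity]\label{lem:size}
Let $\|U\|_\cE\le N$, $g=g(U)$ and $\Lambda=1+\|Q\|_\infty$. Then
\[
\|\cN U\|_{\cX'}\le C(N)(\Lambda^2g^{1/2}+\e g),\qquad\|\cN_\vt U\|_{\cX'}\le C(N,\vt)(g^{1/2}+\e g).
\]
\end{lemma}
\begin{proof}
Inequality \eqref{eq:L4} with $\ell=\max(\e,g^{-1/2})$ gives
\begin{equation}\label{eq:L4U}
\|u\|_{0,4}^2+\|\nabla Q\|_{0,4}^2\le C(g^{1/2}+\e g).
\end{equation}
Integration by parts gives $((Gu)u,v)=-((Gv)u,u)$ and $(Z_Q,(\nabla Q)v)=-L(\nabla Q\odot\nabla Q,Gv)$, where $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$. These two terms and $(Z_\Psi,(\nabla Q)u)$ are therefore controlled by \eqref{eq:L4U}. For the others use $|S(G,Q)|\le C\Lambda^2|G|$ and $\|(1+|Q|)^5\|\le\Lambda^2\|1+|Q|\|_{0,6}^3\le C\Lambda^2$. The same proof applies to $\cN_\vt$, with a constant in place of $\Lambda$.
\end{proof}

\begin{lemma}[one-sided Lipschitz estimate]\label{lem:key}
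Let $0\le\e\le\e_\G$ and $U_1,U_2\in\cX_\e$, with $\|U_2\|_\cE\le N$. Write
\[
(w,R)=U_1-U_2,\quad X=\|U_1-U_2\|_\cX^2,\quad Y=\|U_1-U_2\|_\cE^2,\quad g=g(U_2),\quad m=1+|Q_1|+|Q_2|.
\]
There are $\kappa,\eta,C>0$, depending on $N$, such that $\e^2g\le\eta$ implies
\begin{equation}\label{eq:key}
\langle\cN U_1-\cN U_2,U_1-U_2\rangle\ge\kappa X-C\big(gY+g\|mR\|_\infty^2+\|m^4R\|^2\big).
\end{equation}
With constants that also depend on $\vt$, the same hypothesis implies
\begin{equation}\label{eq:keyt}
\langle\cN_\vt U_1-\cN_\vt U_2,U_1-U_2\rangle\ge\kappa X-C\big(gY+g^2\|R\|^2\big)
\end{equation}
and, for the truncated $\cT$,
\begin{equation}\label{eq:A}
\|(\cT_{Q_1}-\cT_{Q_2})u_2\|^2\le C\big(X+gY+g^2\|R\|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\cA=\cT_{Q_1}-\cT_{Q_2}$, so that $|\cA v-(\nabla R)v|\le Cm|R||Gv|$. When we expand the left side of \eqref{eq:key}, the term $((Gw)u_1,w)$ vanishes and the two terms $\pm(Z_R,\cT_{Q_1}w)$ cancel. What remains is
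\begin{equation}\label{eq:expand}
2\mu\|Dw\|^2+M\|Z_R\|^2+\rho((Gu_2)w,w)+(Z_{Q_2},\cA w)-(Z_R,\cA u_2)+\langle\cL Q_1-\cL Q_2,U_1-U_2\rangle .
\end{equation}
By Lemma \ref{lem:korn}, the first two terms are at least $2\kappa X-CY$ for some $\kappa>0$.

Let $\delta\in(0,1)$ and $\eta=\delta^2$, so that $\ell=\delta g^{-1/2}\ge\e$. By \eqref{eq:L4} and \eqref{eq:L4U},
\[
\|w\|_{0,4}^2+\|\nabla R\|_{0,4}^2\le Cg^{-1/2}(\delta^{-1}gY+\delta X),\qquad\|u_2\|_{0,4}^2\le Cg^{1/2}.
\]
Therefore
\begin{equation}\label{eq:transport}
|((Gu_2)w,w)|+|(Z_{Q_2},(\nabla R)w)|+\|(\nabla R)u_2\|^2\le C(\delta^{-1}gY+\delta X),
\end{equation}
and so $|(Z_R,(\nabla R)u_2)|\le C(\delta^{1/2}X+\delta^{-3/2}gY)$. Since $\cL$ is given by polynomials of degree at most five in $Q$, the other contributions to \eqref{eq:expand} are bounded by
\[
CX^{1/2}\big(g^{1/2}\|mR\|_\infty+\|m^4R\|\big).
\]
Fixing $\delta$ small and using Young's inequality proves \eqref{eq:key}.

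For $\cN_\vt$ the same argument applies with a constant in place of $m$. By \eqref{eq:Linf} with $\ell=\delta g^{-1/2}$,
\[
g\|R\|_\infty^2\le C(\delta^{-2}g^2\|R\|^2+\delta^2X).
\]
Choosing $\delta$ small in terms of $\vt$ gives \eqref{eq:keyt}. This inequality and \eqref{eq:transport} also give \eqref{eq:A}.
\end{proof}

\subsection{Energy law and maximum principle}
For fixed $\e>0$ we shall use Agmon's inequality in three dimensions,
\begin{equation}\label{eq:agmon}
\|\phi\|_\infty^2\le C_\e\|\phi\|_1\|\phi\|_2 .
\end{equation}

\begin{lemma}[quadratic form of the energy law]\label{lem:energy}
Let $U$ be a weak solution. Then $U'\in L^1_{\rm loc}(\cX_\e')$ and $Q'\in L^1_{\rm loc}(L^2)$. For given $s\le t$, the inequality in \eqref{eq:energy} is equivalent to
\begin{equation}\label{eq:quad}
\tfrac12\|U(t)\|_\cE^2+\int_s^t\langle\cN U,U\rangle\le\tfrac12\|U(s)\|_\cE^2 .
\end{equation}
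If $U$ is regular, or if $\e=0$, then $U$ is continuous in $\cE_\e$ and both are equalities. If $U$ is a Leray--Hopf solution, then
\begin{equation}\label{eq:N1}
\|U(t)\|_\cE\le N_1,\qquad\int_{[t,t+2]\cap J}g(U)\le N_1\qquad\text{for all }t\in J,
\end{equation}
where $N_1$ depends only on an upper bound for $E[U(0)]$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:size}, together with \eqref{eq:agmon} if $\e>0$, gives $\|\cN U\|_{\cX'}\le C_\e g(U)$. This proves the first claim. Since $Q\in W^{1,1}_{\rm loc}(L^2)\cap L^\infty_{\rm loc}(L^6)$ and $f$ is cubic, mollification in time justifies
\[
\frac d{dt}\Big(E[U]-\tfrac12\|U\|_\cE^2\Big)=(f(Q),Q')=\big(f(Q),MH+S(Gu,Q)\big)=\langle\cN U,U\rangle-2\mu\|Du\|^2-M\|H\|^2 .
\]
This gives the equivalence.

If $U$ is regular or $\e=0$, then $U'\in L^2_{\rm loc}(\cX_\e')$ by Lemma \ref{lem:size}. Continuity and equality in \eqref{eq:quad} follow from the Lions--Magenes lemma \cite[Ch.~III, Lemma 1.2]{Te}. For $\e=0$ we apply that lemma to $(u,Q)$ without the shear; testing the equation with a pure shear gives zero.

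Finally, \eqref{eq:N1} follows from \eqref{eq:energy}, Lemma \ref{lem:korn}, the bound $F[Q]\ge|Q|^2-C$, and $\|f(Q)\|\le C(1+\|Q\|_1^3)$.
\end{proof}

Fix $\vt_0\ge1$ such that $F'[Q]:Q\ge0$ for $|Q|\ge\vt_0$. The next fact is well known in flat domains; see, e.g., \cite{GR}.

\begin{lemma}[maximum principle]\label{lem:max}
Let $\xi=0$, $\e>0$ and $\vt\ge\max(\vt_0,\|Q(0)\|_\infty)$. Then $\|Q(t)\|_\infty\le\vt$ for every weak solution. The same holds for every regular solution of $U'+\cN_\vt U=0$.
\end{lemma}
\begin{proof}
Let $j(Q)=\frac12(|Q|-\vt)_+^2$. This function is convex, and $j'(Q)$ is Lipschitz and is a nonnegative multiple of $Q$. Test the equation for $Q$ with $j'(Q)$. The transport term integrates to zero, $S(Gu,Q):Q=0$, $(\Delta Q,j'(Q))\le0$ and $F'[Q]:j'(Q)\ge0$. Hence $\int j(Q)$ does not increase.

In the truncated equation, $S(Gu,\theta(Q)):Q=0$, and $H$ is replaced by $L\Delta Q-L(Q-\theta(Q))-\cP F'[\theta(Q)]$. The signs are the same, because $\vt\le|\theta(Q)|\le|Q|$ where $|Q|\ge\vt$.
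\end{proof}

\section{Global regularity in thin shells}\label{sec:reg}

In this section $\e>0$, and $g=g(U(t))$ unless stated otherwise.

\subsection{Faedo--Galerkin method for the truncated system}

\begin{proposition}[scale-invariant estimates]\label{prop:trunc}
Given $N$ and $\vt$, there are $\eta_1,C>0$ with the following property. If $\|U_0\|_\cE\le N$ and $g_0=g(U_0)\le\eta_1\e^{-2}$, then $U'+\cN_\vt U=0$ has a solution $U\in C([0,2];\cE_\e)\cap H^1_{\rm loc}((0,2];\cX_\e)$ with $U(0)=U_0$ and
\begin{equation}\label{eq:trunc}
g\le C\min(g_0,t^{-1}),\qquad\|U'(t)\|_\cE\le Ct^{-1},\qquad0<t\le2 .
\end{equation}
\end{proposition}
\begin{proof}
Take the eigenfunctions of the $H^1$ inner product on $\cV_\e$ relative to $L^2$, and the Neumann eigenfunctions of the Laplacian for $Q$. They form a basis that is orthogonal in both $\cE_\e$ and $\cX_\e$. Let $U$ be the Galerkin solution in the span of finitely many of them, starting from the projection of $U_0$. It is smooth in time, and $g(U(0))\le g_0$. The map $\Psi\mapsto Z_\Psi$ preserves the discrete space of Q-tensors, so $\|Q'\|\le\|\cN_\vt U\|_{\cX'}$ still holds. All constants below are independent of the dimension.

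Since $\cL$ is bounded after truncation, Lemma \ref{lem:korn} gives
\begin{equation}\label{eq:coerc}
-\langle U',U\rangle_\cE=\langle\cN_\vt U,U\rangle\ge\kappa g-C(1+\|U\|_\cE^2).
\end{equation}
By Gronwall's lemma, $U$ exists on $[0,2]$, with $\|U\|_\cE\le C$ and $\int_0^2g\le C$. Put $Y=\|U'\|_\cE^2$. Then \eqref{eq:coerc} also gives
\begin{equation}\label{eq:gY}
g^2\le C(1+Y).
\end{equation}
Let $\eta\le1$ be the constant for \eqref{eq:keyt} that corresponds to this bound on $\|U\|_\cE$, and take $\eta_1<\eta$. Let $[0,T]\subset[0,2]$ be the largest interval on which $\e^2g\le\eta$. On it, Lemma \ref{lem:size} gives
\begin{equation}\label{eq:Nsmall}
\|Q'\|^2\le\|\cN_\vt U\|_{\cX'}^2\le Cg .
\end{equation}

\emph{Smoothing.} Apply \eqref{eq:keyt} to $U_1=U(t+h)$ and $U_2=U(t)$, divide by $h^2$, and let $h\to0$. Using \eqref{eq:Nsmall} and \eqref{eq:gY}, we obtain
\begin{equation}\label{eq:Y}
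Y'+2\kappa\|U'\|_\cX^2\le C(gY+g^2\|Q'\|^2)\le Cg(1+Y).
\end{equation}
On the other hand, $Y=-\langle\cN_\vt U,U'\rangle\le Cg^{1/2}\|U'\|_\cX$. Hence $q=1+Y$ satisfies $q'+\kappa'q^2/g\le Cgq$ for some $\kappa'>0$, that is,
\[
(1/q)'\ge\kappa'/g-Cg/q .
\]
We integrate, using $\int_0^2g\le C$ and $t^2\le\int_0^tg\int_0^tg^{-1}$. Together with \eqref{eq:gY}, this yields
\begin{equation}\label{eq:decay}
1+Y(t)\le Ct^{-2}\int_0^tg\le Ct^{-2},\qquad g\le Ct^{-1},\qquad0<t\le T.
\end{equation}

\emph{The initial layer.} Let $Y_0=\|U-U(0)\|_\cE^2$ and $X_0=\|U-U(0)\|_\cX^2$. Then
\[
\tfrac12Y_0'=-\langle\cN_\vt U-\cN_\vt U(0),U-U(0)\rangle-\langle\cN_\vt U(0),U-U(0)\rangle .
\]
By \eqref{eq:keyt} with $U_2=U(0)$, and by \eqref{eq:Nsmall} at time zero,
\[
Y_0'+\kappa X_0\le C\big(g_0+g_0Y_0+g_0^2\|Q-Q(0)\|^2\big).
\]
Here $Y_0\le C$, and $\|Q-Q(0)\|^2\le t\int_0^t\|Q'\|^2\le Ct$ by \eqref{eq:Nsmall}. Thus
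\begin{equation}\label{eq:layer}
Y_0'+\kappa X_0\le Cg_0\qquad\text{for }t\le\min(T,1/g_0).
\end{equation}
For such $t$, integration gives $Y_0\le Cg_0t$ and $\int_0^tg\le Cg_0t$. The first inequality in \eqref{eq:decay} then gives $Y\le Cg_0/t$. Consequently $|Y_0'|\le2(Y_0Y)^{1/2}\le Cg_0$. Returning to \eqref{eq:layer}, we find $X_0\le Cg_0$, and so $g\le Cg_0$. For $t\ge1/g_0$ the same bound follows from \eqref{eq:decay}. If $\eta_1$ is so small that $C\eta_1<\eta$, continuity forces $T=2$. This proves \eqref{eq:trunc} for the Galerkin solutions.

\emph{Passage to the limit.} By \eqref{eq:Y} and \eqref{eq:decay}, $\int_\tau^2\|U'\|_\cX^2\le C\tau^{-2}$ and $\|U'\|_\cE^2\le Cg_0/t$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,2];\cE_\e)$ and weakly-$*$ in $L^\infty(0,2;\cX_\e)$. By interpolation, $u$ and $\nabla Q$ converge in $L^4$ and $Q$ converges in $L^\infty$, uniformly in time. This suffices to pass to the limit in $\cN_\vt$. The bounds persist by lower semicontinuity.
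\end{proof}

\subsection{A-priori estimate and weak--strong uniqueness}
For $\xi\ne0$, Lemma \ref{lem:max} is not available. We replace it with an estimate that is independent of the truncation. Logarithmic inequalities were used for this purpose in planar problems in \cite{PZ11,CRWX}.

\begin{lemma}[estimate without truncation]\label{lem:apriori}
Let $0<t_1<T\le2$, and let $U\in H^1(t_1,T;\cX_\e)$ solve $U'+\cN U=0$ and satisfy \eqref{eq:N1}. There is $\eta_2=\eta_2(N_1)>0$ such that, if $\e^2g\log(e+g)\le\eta_2$ on $[t_1,T]$, then $g$ is bounded on $[t_1,T]$ by a constant that depends only on $N_1$ and on an upper bound for $\|U'(t_1)\|_\cE$.
\end{lemma}
\begin{proof}
The map $\cN:\cX_\e\to\cX_\e'$ is Lipschitz on bounded sets, so $U''\in L^2(\cX'_\e)$ and $Y=\|U'\|_\cE^2$ is absolutely continuous. The energy equality reads
\[
2\mu\|Du\|^2+M\|H\|^2=-\langle U,U'\rangle_\cE-(f(Q),Q').
\]
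Since $\|f(Q)\|\le C$, we again have $g^2\le C(1+Y)$.

Put $\lambda=\log(e+g)$, so that $1\le\lambda\le2g^{1/2}$ and $\lambda^4\le Cg$. Inequality \eqref{eq:log} with $\ell=g^{-1/2}$ and $\ell'=1$ gives $(1+\|Q\|_\infty)^2\le C\lambda$. Lemma \ref{lem:size} then gives $\|Q'\|\le C\lambda g^{1/2}$. Applying \eqref{eq:key} to difference quotients, we get for a.e.\ $t$
\[
Y'+2\kappa\|U'\|_\cX^2\le C\big(gY+\lambda g\|Q'\|_\infty^2\big).
\]
Now use \eqref{eq:log} for $Q'$ with $\ell=\delta(\lambda g)^{-1/2}$ and $\ell'=\frac12\lambda g^{-1/2}$, where $\delta\le\frac12$. These scales are admissible if $\eta_2\le\delta^2$. We obtain
\[
\lambda g\|Q'\|_\infty^2\le C\delta^2\|U'\|_\cX^2+C_\delta\,\lambda g\log(e+\lambda)\,(g^2+Y).
\]
Fix $\delta$ so that the first term is absorbed. The function $q=\log(e+Y)$ satisfies $\lambda\le Cq$, and hence
\[
q'\le Cg\,q\log(e+q).
\]
Since $\int^\infty\frac{dq}{q\log(e+q)}=\infty$ and $\int_{t_1}^Tg\le N_1$, this bounds $q$, and therefore $g$.
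\end{proof}

The following lemma uses the classical relative energy argument; compare \cite{YZ}.

\begin{lemma}[weak--strong uniqueness]\label{lem:ws}
Let $U_1$ be a Leray--Hopf solution and $U_2$ a regular solution on $[0,T]$, with the same initial value. Suppose that $\|U_2\|_\cE\le N$ and $\e^2g(U_2)\le\eta(N)$, where $\eta$ is the constant for \eqref{eq:key}. Then $U_1=U_2$.
\end{lemma}
\begin{proof}
Constants in this proof may depend on $\e$ and on both solutions. We have $U_1\in L^2(\cX_\e)$, $U_1'\in L^1(\cX_\e')$, $U_2\in L^\infty(\cX_\e)$ and $U_2'\in L^\infty(\cX_\e')$. Mollifying $U_2$ in time therefore gives
\[
\langle U_1(t),U_2(t)\rangle_\cE=\|U_1(0)\|_\cE^2-\int_0^t\langle\cN U_1,U_2\rangle+\langle\cN U_2,U_1\rangle .
\]
Combine this with \eqref{eq:quad} for both solutions. In the notation of Lemma \ref{lem:key},
\[
\tfrac12Y(t)+\int_0^t\langle\cN U_1-\cN U_2,U_1-U_2\rangle\le0 .
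\]
Now $Y$ and $g(U_2)$ are bounded, and $m\le C(1+|R|)$. By \eqref{eq:agmon},
\[
\|mR\|_\infty^2\le C\big((XY)^{1/2}+XY\big),\qquad\|m^4R\|^2\le C\big(Y+\|R\|_\infty^4\|R\|_{0,6}^6\big)\le C(Y+XY).
\]
Hence \eqref{eq:key} gives $Y(t)\le C\int_0^t(1+X)Y$. Since $X\in L^1(0,T)$, Gronwall's lemma shows that $Y=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}: global regularity}
The hypotheses bound the initial energy by some $E_0=E_0(N)$. Let $N_1\ge1$ be the corresponding constant in \eqref{eq:N1}.

\subsubsection*{Step 1: a regular solution on $[0,2]$}
Let $g_*=\max(1+N^2,4N_1)$. We claim that, for $\e$ small in terms of $N$, every $U_0$ with $E[U_0]\le E_0$ and $g(U_0)\le g_*$ launches a regular solution on $[0,2]$ with $g\le C$ and $\|U'\|_\cE\le C/t$. All constants in this step depend only on $N$.

Choose $\vt_1\ge1$ such that $g(U_0)\le g_*$ implies $\|Q_0\|_\infty\le\vt_1-1$. Proposition \ref{prop:trunc} and Lemma \ref{lem:size} give a solution of the $\vt_1$-truncated system with
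\[
g\le K_1,\qquad\|Q'\|\le K_1,\qquad\|U'\|_\cE\le K_1/t .
\]
By \eqref{eq:Linf} with $\ell=t_1^{1/2}\ge\e$, we have $\|Q(t)-Q_0\|_\infty\le CK_1t_1^{1/2}$ for $t\le t_1$. Fix $t_1\in(0,1)$ so that this is at most $1$. The truncation is then inactive on $[0,t_1]$.

Let $K_2$ be the bound that Lemma \ref{lem:apriori} provides when $\|U'(t_1)\|_\cE\le K_1/t_1$. Choose $\vt_2>\vt_1$ such that $g\le K_2$ implies $\|Q\|_\infty\le\vt_2-1$. For small $\e$, Proposition \ref{prop:trunc} gives a solution $\tilde U$ of the $\vt_2$-truncated system on $[0,2]$, with $g(\tilde U)\le K_3$ and $\|\tilde U'\|_\cE\le K_3/t$. Decrease $\e$ so that $\e^2K_3\log(e+K_3)\le\eta_2$. On $[0,t_1]$ both functions solve the $\vt_2$-truncated system, so for small $\e$ they agree there, by \eqref{eq:keyt} and Gronwall's lemma.

The function $\|\tilde Q(t)\|_\infty$ is continuous on $(0,2]$. Let $[0,T]\subset[0,2]$ be the largest interval on which it is at most $\vt_2$; then $T>t_1$. On this interval $\tilde U$ solves the untruncated system, so it satisfies the energy equality and \eqref{eq:N1}. Lemma \ref{lem:apriori} gives $g(\tilde U)\le K_2$, and hence $\|\tilde Q\|_\infty\le\vt_2-1$, on $[t_1,T]$. Therefore $T=2$, which proves the claim.

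\subsubsection*{Step 2: parts (i) and (ii)}
Suppose a regular solution has been constructed on $[s,s+2]$ by Step 1. By \eqref{eq:N1} there is $s'\in(s+\frac12,s+1)$ with $g(U(s'))\le4N_1$, and $E[U(s')]\le E_0$. So Step 1 can be applied again at $s'$. For small $\e$, the two solutions agree on their common interval by Lemma \ref{lem:ws}. Iterating gives a regular solution on $[0,\infty)$.

Every $t\ge\frac12$ lies in $[s+\frac12,s+2]$ for one of the starting times $s$, and this gives the bound on $U'$. Uniqueness among Leray--Hopf solutions follows from Lemma \ref{lem:ws}. Part (i) is proved.

For (ii) we may assume $\tau\le1$. By \eqref{eq:N1} there is $s\in(0,\tau/2)$ from which \eqref{eq:energy} holds and at which $g\le4N_1/\tau$. Apply (i) to the Leray--Hopf solution $U(s+\cdot)$.

\subsubsection*{Step 3: part (iii)}
Let $\vt=\max(N,\vt_0)$, and use Proposition \ref{prop:trunc} with the constants $N_1$ and $\vt$. By Lemma \ref{lem:max}, it produces regular solutions of the untruncated system whenever $\|Q_0\|_\infty\le\vt$. After decreasing $\eta_1$, Lemma \ref{lem:ws} applies to these solutions. The last assertion of (iii) now follows by the iteration of Step 2.

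Let $U$ be any Leray--Hopf solution as in (iii). Lemma \ref{lem:max} gives $\|Q\|_\infty\le\vt$. If $4N_1\e^2/\eta_1\le t\le1$, choose $s\in(0,t/2)$ from which \eqref{eq:energy} holds and with $g(U(s))\le4N_1/t\le\eta_1\e^{-2}$. If $t>1$, choose such an $s\in(t-1,t-\frac12)$ with $g(U(s))\le4N_1$. In both cases, $U$ coincides on $[s,s+2]$ with the solution of Proposition \ref{prop:trunc} started from $U(s)$. Thus \eqref{eq:trunc} gives \eqref{eq:smooth}.\qed

\section{The thin-shell limit}\label{sec:lim}

\subsection{Averages and lifts}

\begin{lemma}[averages]\label{lem:av}
For $\phi$ defined on $\Om$, $\psi$ defined on $\G$, and $k=0,1,2$,
\begin{gather*}
\|\bar\phi\|_k\le C\|\phi\|_k,\qquad\|\psi\|_{H^k(\Om)}\le C\|\psi\|_{H^k(\G)},\qquad|(\phi,\psi)_{\Om}-(\bar\phi,\psi)_\G|\le C\e\|\phi\|\|\psi\|,\\
\|\phi-\bar\phi\|+\|\nabla_M\bar\phi-\overline{\nabla\phi}\,P\|\le C\e\|\phi\|_1 .
\end{gather*}
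If $(u,Q)\in\cX_\e$, then
\[
\|u\cdot\nu\|\le C\e\|u\|_1,\qquad\nu\cdot\overline{\nabla u}\,\nu=0,\qquad\|Q-\bar Q\|_1\le C\e\|Q\|_2 .
\]
\end{lemma}
\begin{proof}
The first group follows from the change of variables, the identity $\nabla_y[\phi(y+r\nu(y))]=(\nabla\phi)(P+rB)$, and Poincar\'e's inequality in $r$.

The functions $u\cdot\nu$ and $\partial_\nu Q$ vanish at $r=\pm\e$. So they are $O(\e)$ times their $r$-derivatives in $L^2$, and $\partial_r(u\cdot\nu)=\nu\cdot(\nabla u)\nu$ has average zero. For the last estimate, write $\nabla Q=(\nabla Q)P+\partial_\nu Q\otimes\nu$, and apply the first group to $Q$ and to $(\nabla Q)P$.
\end{proof}

The next construction is the source of the extra equation in \eqref{eq:surf}. Call $(v,\zeta)\in\cV_0$ \emph{liftable} if $\omega=\zeta+(\tr B)v$ is of class $C^{1,1}$. Liftable pairs are dense in $\cV_0$, and every $v\in H^1_{t,\sigma}$ belongs to one.

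\begin{lemma}[lifts with prescribed shear]\label{lem:lift}
If $(v,\zeta)$ is liftable, there are $v^\e\in\cV_\e$ such that
\[
\|v^\e-v\|_{0,4}+\|\nabla v^\e-(\nabla_\G v+W_*v+\zeta\otimes\nu)\|\to0\qquad\text{as }\e\to0 .
\]
\end{lemma}
\begin{proof}
We use the Piola transform
\[
v^\e(y+r\nu)=\frac{(I+rB)(v+r\omega)+\frac12(\e^2-r^2)(\dv_\G\omega)\,\nu}{\det(I+rB)} .
\]
This field is in $H^1$, because $B$ and $\dv_\G\omega$ are Lipschitz. For $\psi\in C^1(\overline{\Om})$, written in the coordinates $(y,r)$,
\[
(v^\e,\nabla\psi)=\frac1{2\e}\int_\G\int_{-\e}^\e(v+r\omega)\cdot\nabla_\G\psi+\tfrac12(\e^2-r^2)(\dv_\G\omega)\,\partial_r\psi\;dr=0,
\]
by integration by parts in $y$ and in $r$. Hence $v^\e\in\cV_\e$.

Clearly $\|v^\e-v\|_{0,4}=O(\e)$. Up to errors $O(\e)$ in $L^2$, we have $(\nabla v^\e)P=\nabla_Mv$ and $\partial_rv^\e=Bv+\omega-(\tr B)v=Bv+\zeta$. Finally, differentiating $v\cdot\nu=0$ gives $\nabla_Mv=\nabla_\G v-\nu\otimes Bv$. Therefore
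\begin{equation}\label{eq:G}
\nabla_Mv+(Bv+\zeta)\otimes\nu=\nabla_\G v+W_*v+\zeta\otimes\nu .\qedhere
\end{equation}
\end{proof}

For liftable $v$ and $\Psi\in H^2_S(\G)$, the pair $V^\e=(v^\e,\Psi)$ belongs to $\cX_\e$, and its norm is bounded as $\e\to0$.

\subsection{Proofs of Theorems \ref{thm:surf} and \ref{thm:lim}}
Let $U^\e$ be as in Theorem \ref{thm:lim}, with $\e$ small. By Theorem \ref{thm:reg}, \eqref{eq:N1} and Lemma \ref{lem:max}, there are $\vt$ and $C$ such that
\begin{equation}\label{eq:unif}
\begin{gathered}
\|Q^\e\|_\infty\le\vt,\qquad\|U^\e\|_\cE\le C,\qquad\int_0^Tg(U^\e)\le C(1+T),\\
g(U^\e)+\|\partial_tU^\e\|_\cE\le C(1+t^{-1})\quad\text{for }t\ge C\e^2 .
\end{gathered}
\end{equation}
In case (a) we also have $g(U^\e)\le C$ for all $t$.

For families bounded in space-time $L^2$, we write $\phi^\e\rightharpoonup\phi$ if $\bar\phi^\e$ converges weakly to $\phi$, and $\phi^\e\to\phi$ if $\int\|\phi^\e-\phi\|^2dt\to0$. By Lemma \ref{lem:av}, the pairing of a weakly convergent family with a strongly convergent one converges. Likewise, weak convergence together with convergence of the norms implies strong convergence.

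\subsubsection*{Step 1: convergence up to a subsequence}
On each interval $[\tau,T]$ with $\tau>0$, the averages $\bar U^\e$ are bounded in $H^1\times H^2$ and uniformly Lipschitz in time with values in $L^2\times H^1$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $U=(u,Q)$ in $L^2\times H^1$, locally uniformly on $(0,\infty)$. Lemma \ref{lem:av} then gives \eqref{eq:c1} and $u\cdot\nu=0$. Interpolation with \eqref{eq:unif}, using Lemma \ref{lem:int}, gives
\begin{equation}\label{eq:strong}
\sup_{[\tau,T]}\big(\|u^\e-u\|_{0,4}+\|\nabla Q^\e-\nabla_MQ\|_{0,4}+\|Q^\e-Q\|_\infty\big)\to0 .
\end{equation}
For $\Psi\in H^1_S(\G)$ we have $(H^\e,\Psi)=-L(\nabla Q^\e,\nabla\Psi)-(F'[Q^\e],\Psi)$. Hence $H^\e\rightharpoonup H=L\Delta_MQ-\cP F'[Q]$ on every interval $(0,T)$.

Along a further subsequence, $\nabla u^\e\rightharpoonup G_0$ on every $(0,T)$. By Lemma \ref{lem:av} and incompressibility,
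\[
G_0P=\nabla_Mu,\qquad\nu\cdot G_0\nu=0,\qquad\tr G_0=0 .
\]
Thus $\dv_\G u=0$, and $\gamma:=G_0\nu-Bu$ is tangential. By \eqref{eq:G}, $G_0=Gu$ for the element $(u,\gamma)$ of $\cV_0$. By lower semicontinuity,
\begin{equation}\label{eq:limbd}
U\in L^\infty(0,\infty;\cE_0)\cap L^2_{\rm loc}([0,\infty);\cX_0),\qquad\|Q\|_\infty\le\vt,\qquad g(U)\le C(1+t^{-1}).
\end{equation}
In case (a), $g(U)\le C$.

\subsubsection*{Step 2: equations satisfied by the limit}
Let $(v,\zeta)$ be liftable. Test the first equation of \eqref{eq:weak} with $\varphi(t)v^\e$, where $\varphi\in C_c^\infty(0,\infty)$. By \eqref{eq:strong} and Lemma \ref{lem:lift}, on the support of $\varphi$ we have the strong convergences
\[
v^\e\otimes u^\e\to v\otimes u,\qquad Dv^\e\to Dv,\qquad\cT_{Q^\e}v^\e\to\cT_Qv .
\]
They are paired with $\nabla u^\e$, $Du^\e$ and $H^\e$, which converge weakly. The term containing $\varphi'$ converges by \eqref{eq:c1}. So the first equation of \eqref{eq:weak} holds on $\G$ for liftable pairs, and by density for all of $\cV_0$. In particular, the choice $v=0$ gives $\mu\gamma=-P\sigma\nu$.

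Next, $S(G,Q)$ is linear in $G$, so \eqref{eq:strong} gives $\cT_{Q^\e}u^\e\rightharpoonup\cT_Qu$. This yields the second equation.

It remains to find the initial value. Let $V=(v,\Psi)$ with $v$ liftable and $\Psi\in H^2_S$. By Lemma \ref{lem:size} and \eqref{eq:unif},
\begin{equation}\label{eq:equi}
|\langle U^\e(t)-U_0^\e,V^\e\rangle_\cE|\le C_V\int_0^tg(U^\e)^{1/2}+\e\,g(U^\e)\le C_V(t^{1/2}+\e),\qquad t\le1 .
\end{equation}
The averages $\bar Q_0^\e$ are bounded in $H^1$, so they converge weakly in $H^1$. Letting $\e\to0$ and then $t\to0$ shows that $U(t)\rightharpoonup U_0$ in $\cE_0$. Hence $U$ is a weak solution with initial value $U_0$.

By Lemma \ref{lem:energy}, $U$ is continuous in $\cE_0$ and satisfies the energy equality. This is \eqref{eq:law}, because $2\mu\|Du\|^2=2\mu\|D_\G u\|^2+\mu\|\gamma\|^2$.

\subsubsection*{Step 3: uniqueness on the surface}
Let $U_2$ be the solution just constructed, and let $U_1$ be any weak solution on $[0,T]$ with the same initial value. Increase $\vt$ so that it bounds both Q-tensors. We use the notation of Lemma \ref{lem:key} with $\e=0$, and write $g_i=g(U_i)$. The Lions--Magenes lemma and \eqref{eq:keyt} give
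\[
Y'+2\kappa X\le C(g_2Y+g_2^2\|R\|^2).
\]
The weight $g_2^2$ need not be integrable at $t=0$. To deal with it, put $Y_1(t)=\int_0^t\|R'\|^2$. Since $R(0)=0$, we have $\|R(t)\|^2\le tY_1(t)$. Since $tg_2\le C$ on $(0,T]$ by \eqref{eq:limbd}, it follows that
\[
g_2^2\|R\|^2\le Cg_2Y_1 .
\]
The equation for $R$ is
\[
R'=M\big(Z_R-f(Q_1)+f(Q_2)\big)-\cT_{Q_1}w-(\cT_{Q_1}-\cT_{Q_2})u_2 .
\]
By \eqref{eq:L4U}, and by \eqref{eq:L4} with $\ell=g_1^{-1/2}$,
\[
\|\cT_{Q_1}w\|^2\le C\big(X+\|\nabla Q_1\|_{0,4}^2\|w\|_{0,4}^2\big)\le C(X+g_1Y).
\]
Together with \eqref{eq:A}, this gives $Y_1'\le CX+C(g_1+g_2)(Y+Y_1)$. Hence, for a small $\alpha>0$,
\[
(Y+\alpha Y_1)'\le C(g_1+g_2)(Y+\alpha Y_1).
\]
As $g_1+g_2\in L^1(0,T)$, we conclude that $Y=0$. The shears agree because $\mu\gamma=-P\sigma\nu$. In particular, the whole family $U^\e$ converges.

\subsubsection*{Step 4: strong convergence}
Fix $0<\tau<T$. By \eqref{eq:strong}, $E[U^\e(t)]\to E[U(t)]$ for $t=\tau$ and $t=T$. The energy equalities in the shell and on the surface therefore give
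\begin{equation}\label{eq:diss}
\limsup_{\e\to0}\int_\tau^T2\mu\|Du^\e\|^2+M\|H^\e\|^2\le\int_\tau^T2\mu\|Du\|^2+M\|H\|^2 .
\end{equation}
Together with weak convergence, this implies $Du^\e\to Du$ and $H^\e\to H$.

To recover the full gradient, approximate $(u,\gamma)$ in $L^2(\tau,T;\cV_0)$ by a finite sum $v=\sum\varphi_k(t)v_k$ with liftable $v_k$. Apply Lemma \ref{lem:korn} to $u^\e-\sum\varphi_kv_k^\e$. By Lemma \ref{lem:lift},
\[
\limsup_{\e\to0}\int_\tau^T\|\nabla u^\e-Gu\|^2\le C\int_\tau^T\|u-v\|^2+\|Gu-Gv\|^2 .
\]
The right side is arbitrarily small, which proves \eqref{eq:c2}.

Suppose now that the data converge strongly. Then $E[U_0^\e]\to E[U_0]$, so \eqref{eq:energy} gives \eqref{eq:diss} with $\tau=0$. Hence \eqref{eq:c2} holds with $\tau=0$. Moreover, \eqref{eq:quad} and the lower bound in \eqref{eq:coerc} give $\|U^\e(t)\|_\cE^2\le\|U_0^\e\|_\cE^2+Ct$. Expanding the square and using \eqref{eq:equi}, we find for $t\le1$
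\[
\|U^\e(t)-U_0^\e\|_\cE^2\le Ct+C\|U_0^\e-V^\e\|_\cE+C_V(t^{1/2}+\e).
\]
Choosing $V$ close to $U_0$ in $\cE_0$ shows that
\[
\lim_{\tau\to0}\ \limsup_{\e\to0}\ \sup_{t\le\tau}\|U^\e(t)-U_0^\e\|_\cE=0 .
\]
Since $U$ is continuous at $t=0$, \eqref{eq:c1} holds with $\tau=0$.

\subsubsection*{Step 5: existence for all admissible data}
If $U_0\in H^1_{t,\sigma}\times H^2_S$, let $U_0^\e$ consist of a lift of $u_0$ and the extension of $Q_0$. Theorem \ref{thm:reg}(i) provides solutions $U^\e$ that satisfy (a).

If $\xi=0$, $U_0\in\cE_0$ and $Q_0\in L^\infty$, approximate $u_0$ in $L^2$ by fields $u_{0,k}\in H^1_{t,\sigma}$, and put $Q_{0,k}=e^{\Delta_M/k}Q_0$. Then $Q_{0,k}\to Q_0$ in $H^1$ and $\|Q_{0,k}\|_\infty\le\|Q_0\|_\infty$. Lift these data, and let $k=k(\e)\to\infty$ so slowly that the lifts $U_0^\e$ converge strongly to $U_0$ and $\e\|U_0^\e\|_\cX\to0$. Theorem \ref{thm:reg}(iii) provides solutions $U^\e$ that satisfy (b).

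In both cases, Steps 1--3 give a weak solution of \eqref{eq:surf} with the stated properties and show that it is unique. This completes both proofs.\qed

\subsection{Proof of Corollary \ref{cor}: comparison of the two models}
Suppose that the solution $(u,Q)$ of \eqref{eq:surf} is also a weak solution of the surface Beris--Edwards model on $[0,T]$. Subtracting the two kinematic equations gives $Q\Sigma_*-\Sigma_*Q=0$ a.e. Since
\[
(Q\Sigma_*-\Sigma_*Q):H=\Sigma_*:\Sigma=2|\Sigma\nu|^2,
\]
we get $\Sigma\nu=0$ for a.e.\ $t\in(0,T)$. Because $F'[Q]$ commutes with $Q$, we have $\Sigma=L(Q\Delta_MQ-(\Delta_MQ)Q)$. By Theorem \ref{thm:surf}, $Q$ is bounded in $H^2$ and continuous in $H^1$. So, as $t\to0$, $Q(t)\to Q_0$ uniformly and $\Delta_MQ(t)\rightharpoonup\Delta_MQ_0$ in $L^2$. This contradicts \eqref{eq:gen}.

The left side of \eqref{eq:gen} defines a continuous quadratic map from $H^2_S$ to $L^2$. Its zero set is closed, and has empty interior unless the map vanishes identically. Take $Q_0=A_0+\phi A_1$, with constant symmetric traceless matrices $A_0,A_1$ and a nonconstant $\phi\in H^2(\G)$. The value of the map is $(\Delta_M\phi)(A_0A_1-A_1A_0)\nu$. Such commutators span all skew matrices, and $\Delta_M\phi\not\equiv0$. Hence this value is nonzero for some choice of $A_0,A_1$.\qed

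\appendix
\section{Formal derivation of the weak formulation}\label{app}
Multiply the momentum equation in \eqref{eq:shell} by $v\in\cV_\e$ and integrate by parts. The boundary term vanishes, since $v$ is tangential and $P(2\mu Du+\sigma)\nu=0$. By \eqref{eq:dual},
\begin{equation}\label{eq:app}
(\sigma,Gv)+(H:\nabla Q,v)=(H,\cT_Qv),
\end{equation}
and \eqref{eq:weak} follows. The force $H:\nabla Q$ differs from $L\dv(\nabla Q\odot\nabla Q)$ by a gradient, and $(\nabla Q\odot\nabla Q)\nu=0$ on the faces. So the last boundary condition in \eqref{eq:shell} does express the vanishing of the total tangential traction.

On $\G$, identity \eqref{eq:app} holds for every $(v,\zeta)\in\cV_0$, since $Gv$ is traceless. As $\sigma-\sigma^T=2\Sigma$, we have
\begin{align*}
(\sigma,Gv)&=(P\sigma P,\nabla_\G v)+2(B\Sigma\nu,v)+(P\sigma\nu,\zeta),\\
2\mu(Du,Dv)&=2\mu(D_\G u,D_\G v)+\mu(\gamma,\zeta).
\end{align*}
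Also $((Gu)u,v)=((\nabla_\G u)u,v)$. Thus \eqref{eq:weak} with $\zeta=0$ is the weak form of the momentum equation in \eqref{eq:surf}, and \eqref{eq:weak} with $v=0$ is the relation $\mu\gamma=-P\sigma\nu$. For $\xi=0$, the skew part of $\gamma\otimes\nu$ is $-\Sigma_*/(2\mu)$, which gives \eqref{eq:corot}.

\end{document}
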